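# Disc potentials of Chekanov tori: arbitrary characters, semi-Fano manifolds, and complexity one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yuan computed the superpotential of the Chekanov torus attached to the character $z_1\cdots z_n$ in a toric Fano compactification of $\mathbb C^n$. We compute it for every primitive character of every projective toric manifold with nef anticanonical class. In general the answer is not a mutation of the toric potential. It is an infinite algebraic series, the inverse function of a one-variable Mahler measure. We also determine the Maslov two invariants of the analogous tori in every Fano manifold with a torus action of complexity one.

## 1. Introduction

### 1.1 Setting

Let $X$ be a smooth projective variety of dimension $n\ge2$, with complex structure $J_0$ and an action of $T=(\mathbb C^*)^{n-1}$. Put $K=(S^1)^{n-1}$. Assume that $X$ contains an invariant Zariski open set
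$$X^\circ=T\times(\mathbb P^1\setminus S),\qquad S\text{ finite and nonempty},$$
with coordinates $(t,w)$. Let $D_j$ be the components of the divisor $X\setminus X^\circ$. There are two main cases.

* $X$ is toric, $w$ is any primitive character, $T=\ker w$ and $S=\{0,\infty\}$.
* $X$ is any Fano manifold with an effective $T$-action. Here $X^\circ$ exists by Rosenlicht's theorem, and the quotient curve is rational because $X$ is rationally connected.

An **invariant torus** is a submanifold
$$L=\{(t,w): w\in\gamma,\ |t_i|=\rho_i(w)\}$$
that is Lagrangian for some Kähler form $\omega$. Here $\gamma\subset\mathbb P^1\setminus S$ is the oriented boundary of a smooth disc $\Omega\subset \mathbb P^1$, and the $\rho_i>0$ are smooth. For example, take $\omega$ to be $K$-invariant and take the part of an interior moment level in $X^\circ$ lying over $\gamma$. The generators of $K$ and an invariant lift of $\dot\gamma$ frame $L$, and we use the resulting spin structure.

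If $X$ is toric and $\overline\Omega\subset\mathbb C^*$, we call $L$ a **Chekanov torus for $w$**.

For $\beta\in H_2(X,L)$, put $d_j=\beta\cdot D_j$, and let $k$ be the degree of $w:\partial\beta\to\gamma$. These integers determine $\beta$. Indeed, if they vanish then $\partial\beta=0$ by the argument principle, so $\beta$ comes from $H_2(X)$. Since $X$ is rational, $H_2(X)$ is dual to $\operatorname{Pic}X$, which the $D_j$ generate.

Let $n_\beta$ be the one-pointed open Gromov–Witten invariant of $(L,J_0)$; the definition is recalled in §4. The potential is
$$W_L=\sum_{\mu(\beta)=2}n_\beta\,Z^{d}y^{k},\qquad Z^d=\prod_j Z_j^{d_j}.$$
Replacing each monomial by $\mathsf T^{\omega(\beta)}Y^{\partial\beta}$ gives the usual potential over the Novikov field.

### 1.2 Previous results

For toric moment fibres, the potential is due to Cho–Oh [CO] in the Fano case and to Chan–Lau–Leung–Tseng [CLLT] when $-K_X$ is nef.

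Chekanov tori in $\mathbb P^2$ and $\mathbb P^1\times\mathbb P^1$ were treated by Auroux [A] and Chekanov–Schlenk [CS]. The main theorem of Yuan [Y1] treats toric Fano manifolds $X\supset\mathbb C^n$ with $w=z_1\cdots z_n$. Toric Calabi–Yau manifolds, and compactifications that add no Maslov zero discs, appear in [CLL, Y2]. Pascaleff–Tonkonog [PT] compute the potentials of monotone tori obtained by higher mutations in toric Fano manifolds; see also [Ch, CHW].

These formulas for Chekanov tori are Laurent polynomials obtained by birational substitutions. This mechanism needs $w$ to have a reduced fibre over $0$ or $\infty$.

Non-toric computations include quadrics [K1, BP], certain GIT quotients [K2], and almost toric four-manifolds [VW]. I know of no earlier formula for general $w$, or for general Fano manifolds of complexity one.

### 1.3 New results

Let $X$ be toric with $-K_X$ nef. Let $\beta_j$ be the basic disc classes of a moment fibre, and put
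$$\widetilde Z_j=(1+\delta_j)Z_j,\qquad 1+\delta_j=\sum_{c_1(\alpha)=0}n_{\beta_j+\alpha}\,q^\alpha,\qquad q^\alpha=\prod_l Z_l^{D_l\cdot\alpha}.$$
If $X$ is Fano, then $\delta_j=0$. In general, [CLLT] proves that $1+\delta_j=\exp G_j(\check q)$, where
$$G_j(\check q)=\sum_\alpha\frac{(-1)^{D_j\cdot\alpha}(-D_j\cdot\alpha-1)!}{\prod_{l\ne j}(D_l\cdot\alpha)!}\,\check q^\alpha,\qquad q^\alpha=\check q^\alpha e^{-\sum_l(D_l\cdot\alpha)G_l(\check q)}.$$
The sum is over effective $\alpha$ with $c_1(\alpha)=0$, $D_j\cdot\alpha<0$, and $D_l\cdot\alpha\ge0$ for $l\neq j$. This makes our answer explicit, but is not used in the proofs.

Put $m_j=\operatorname{ord}_{D_j}w$ and
$$V(s)=\sum_j\widetilde Z_j s^{m_j},\qquad P_r=[s^0]\,V(s)^r .$$

**Theorem 1.** *Let $X$ be a projective toric manifold with $-K_X$ nef, let $w$ be any primitive character, and let $L$ be a Chekanov torus for $w$. Then $W=W_L$ is the unique series $y+\sum_{\ell\ge0}c_\ell y^{-\ell}$ satisfying*
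$$\boxed{\,y=W\exp\Big(-\sum_{r\ge1}\frac{P_r}{r\,W^r}\Big)\,}\tag{1}$$
*Explicitly,*
$$W_L=y+P_1-\sum_{\ell\ge1}\frac{y^{-\ell}}{\ell}\,[\sigma^{\ell+1}]\exp\Big(-\ell\sum_{r\ge1}\frac{P_r\sigma^r}{r}\Big).\tag{2}$$
*This series is algebraic over $\mathbb Q(\widetilde Z,y)$.*

The right side of (1) is the formal Mahler measure $\exp\oint\log(W-V(s))\frac{ds}{2\pi i s}$.

Put $a=\max_j m_j$ and $b=\max_j(-m_j)$. Both are positive, and replacing $w$ by $1/w$ exchanges them.

**Corollary 2.**

*(i) If $a=1$, then*
$$W_L=y+\sum_{m_j\le0}\widetilde Z_j\,(F/y)^{-m_j},\qquad F=\sum_{m_j=1}\widetilde Z_j .$$
*This applies to $w=z_1\cdots z_n$ in every smooth projective toric compactification of $\mathbb C^n$ with $-K_X$ nef.*

*(ii) Let $X$ be Fano and $\ell\ge1$. The coefficient of $Z^dy^{-\ell}$ is nonzero if and only if $d\ge0$, $d_j=0$ whenever $m_j=0$, and*
$$\sum d_jm_j=0,\qquad \sum d_j=\ell+1,\qquad \ell\cdot\gcd\{m_j:d_j>0\}\le\sum_{m_j>0}d_jm_j .$$

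*(iii) For Fano $X$, the potential $W_L$ is a Laurent polynomial if and only if $\min(a,b)=1$.*

Yuan's theorem is the Fano case of the last sentence of (i). His exponents $p_a$ are our $-m_j$, and his classes $\hat\beta$ and $\gamma_i$ have monomials $y$ and $Z_i/Z_n$. For a given $X$, only finitely many characters satisfy $\min(a,b)=1$, whereas Theorem 1 covers all primitive characters.

Now let $X$ be as in §1.1, not necessarily toric. Call $D_j$ **horizontal** if a one-dimensional subtorus of $T$ fixes it pointwise, and **vertical** otherwise. A vertical $D_j$ has a dense orbit $O_j$. The map $w$ is holomorphic near $O_j$ and takes a constant value $p_j$ on it, with some multiplicity $h_j\ge1$. Put $v_j=\operatorname{ord}_{D_j}t\in\mathbb Z^{n-1}$.

We take $S$ large enough that all $p_j\in S$ and the following holds:

$(*)$ For each $v\in\mathbb Z^{n-1}$, the map $(z,x)\mapsto z^v\cdot x$ extends holomorphically to $\mathbb C\times X^\circ\to X$.

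To achieve $(*)$, embed $X$ equivariantly in a projective space whose coordinates are $T$-eigenvectors, none identically zero on $X$. Then remove from $X^\circ$ the finitely many orbits on which a coordinate vanishes. In the toric case, a monomial embedding shows that $S=\{0,\infty\}$ suffices.

Fix $x\in L$. A **labelled cover** consists of the following data, up to $\operatorname{Aut}(\mathbb D,1)$:

* a nonconstant holomorphic map $f:(\mathbb D,\partial\mathbb D,1)\to(\mathbb P^1,\gamma,w(x))$ with no critical point on the closed disc outside $f^{-1}(S)$;
* for each $\zeta\in f^{-1}(S)$, a vertical index $j=j(\zeta)$ such that $p_j=f(\zeta)$ and $h_j$ is the local degree of $f$ at $\zeta$.

Labelled covers are determined by their monodromy and labels. So the coefficients of
$$N_L=\sum_{j\text{ horizontal}}Z_j+\sum_{\text{labelled covers}}y^{\deg f|_{\partial\mathbb D}}\prod_\zeta Z_{j(\zeta)}$$
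are finite, purely topological counts: they are Hurwitz numbers of the disc.

**Theorem 3.** *Let $L\subset X$ be an invariant torus. No positivity of $X$ is assumed in (i) and (ii).*

*(i) Every nonconstant holomorphic disc on $L$ is regular and has $\mu\ge2$. Every nonconstant holomorphic sphere meeting $X^\circ$ has $c_1\ge2$.*

*(ii) The Maslov two discs with $u(1)=x$ correspond bijectively to the horizontal divisors and the labelled covers. Each is cut out transversally, counts $+1$, and has the monomial displayed in $N_L$.*

*(iii) If $X$ is Fano, then $W_L=N_L$.*

Corollary 6 evaluates $N_L$ in closed form whenever $w$ has at most two non-reduced fibres. As in [Y1], the tori need not be monotone, so $W_L$ is attached to the pair $(L,J_0)$. We make no claim about virtual counts when $-K_X$ is not nef.

**Credit for methods.** Projecting discs by $w$ is Auroux's method [A]. Deducing regularity from a group action follows [CO, EL], and lifting discs by a Dirichlet problem also appears in [K2]. The passage from covers to weighted trees is that of Pakovich–Zvonkin [PZ], and Kochetkov [Ko] enumerated such trees in another form. The shape of (1) was suggested by the Kerov–Biane relation between characters of cycles and free cumulants [B].

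## 2. Classification of discs: proof of Theorem 3

We use the following fact. Let $\Psi:(E',F')\to(E,F)$ be a holomorphic morphism of rank $n$ bundle pairs on $\mathbb D$, with $\det\Psi\not\equiv0$. Then
$$\mu(E,F)=\mu(E',F')+2\,\#\{\text{interior zeros of }\det\Psi\}+\#\{\text{boundary zeros of }\det\Psi\},\tag{3}$$
with zeros counted with multiplicity. This is the zero count for a section of a rank one pair.

Moreover, if $\bar\partial$ is surjective for $(E',F')$, then it is surjective for $(E,F)$. Indeed, the cokernel is dual to the space of holomorphic $E^*$-valued one-forms with the dual boundary condition, and $\Psi^*$ is injective on that space.

Let $u$ be a nonconstant disc. It meets $\bigcup D_j$ at finitely many interior points, so $u=(t,f)$ with $t$ and $f$ meromorphic. Let $\phi_\zeta$ be the Blaschke factor vanishing at $\zeta$, normalized by $\phi_\zeta(1)=1$.

**Case 1: $f$ is nonconstant.** The generators $\xi_1,\dots,\xi_{n-1}$ of $K$, together with $du$, define
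$$\Psi:(\mathbb C,\mathbb R)^{n-1}\oplus(T\mathbb D,T\partial\mathbb D)\longrightarrow(u^*TX,u^*TL).\tag{4}$$
The source is regular and has Maslov index $2$. On $u^{-1}(X^\circ)$, the determinant vanishes exactly at the critical points of $f$. Hence $u$ is regular and $\mu(u)\ge2$.

By (3), equality holds exactly when $\Psi$ is an isomorphism. This means that $u$ meets only orbits of dimension $n-1$, and meets them transversally. Outside $X^\circ$, the orbits of that dimension are the $O_j$. Each $O_j$ is disjoint from the other divisors, by invariance.

At a transverse intersection with $O_j$, the map $f$ takes the value $p_j$ with local degree $h_j$, and $t$ has order $v_j$. So a Maslov two disc gives a labelled cover with the stated monomial.

Conversely, given a labelled cover, the only possible lift is
$$t=e^{g}\prod_{\zeta\in f^{-1}(S)}\phi_\zeta^{\,v_{j(\zeta)}},\qquad \operatorname{Re}g_i|_{\partial\mathbb D}=\log\rho_i\circ f,$$
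with $g$ holomorphic. The Dirichlet problem determines $g$ up to imaginary constants, and the condition $u(1)=x$ then determines $e^g$. Since $X$ is projective, $u=(t,f)$ extends over $\mathbb D$.

We check that $u$ is transverse to $O_j$ at a point $\zeta$ with label $j$. Choose a holomorphic germ $c:(\mathbb C,0)\to(X,O_j)$ transverse to $O_j$. Both $w\circ c$ and $f$ take the value $p_j$ with local degree $h_j$. So there is a local coordinate $\eta$ at $\zeta$ with $f=w\circ c\circ\eta$.

It follows that $u=\tau\cdot(c\circ\eta)$ for a meromorphic $T$-valued function $\tau$. Its order at $\zeta$ is $v_j-v_j=0$. Thus $\tau$ extends holomorphically into $T$, and $u$ is transverse to $O_j$. Hence (4) is an isomorphism and $\mu(u)=2$.

**Case 2: $f$ is constant.** Put $x=u(1)$. Each $|t_i|$ is constant on $\partial\mathbb D$, so
$$u(z)=\tau(z)\cdot x,\qquad \tau=\prod_\zeta\phi_\zeta^{\,v_\zeta},$$
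where the product is over a nonempty finite set and all $v_\zeta\neq0$.

By $(*)$, the map $(z,x')\mapsto\tau(z)x'$ is holomorphic on $\mathbb D\times X^\circ$. Since $\tau(\partial\mathbb D)\subset K$, its derivative in $x'$ is a morphism $\Psi'$ from the constant pair $(T_xX,T_xL)$ to $(u^*TX,u^*TL)$.

This morphism is invertible away from the points $\zeta$. It is singular at each $\zeta$, because there the map lands in the fixed locus of $z^{v_\zeta}$. So $u$ is regular and $\mu(u)\ge2$.

Suppose $\mu(u)=2$. Then there is only one point $\zeta$, and we may take $u(z)=z^vx$. The determinant has a simple zero, so $\Psi'(0)$ has rank $n-1$. Therefore the image of $x'\mapsto\lim_{z\to0}z^vx'$ is dense in a divisor fixed by $z^v$. This is a horizontal divisor $D_j$.

Linearize the action of $z^v$ near $u(0)$ as $(\eta_1,\eta')\mapsto(z^e\eta_1,\eta')$. Then $\det\Psi'$ vanishes to order $e$, so $e=1$.

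Conversely, let $D_j$ be horizontal. Its pointwise stabilizer acts faithfully on the normal line, so exactly one cocharacter $v$ fixes $D_j$ with normal weight $1$. The limit map of $z^v$ sends a nonempty open subset of $X^\circ$ into $D_j$, and hence sends all of $X^\circ$ there. The linear model shows that $z^vx$ has Maslov index two and meets $D_j$ once, transversally.

This disc meets no other $D_l$. If it did, then by invariance $D_l$ would be locally a union of lines $\eta'=\mathrm{const}$, and would contain the whole disc. So its monomial is $Z_j$.

**Signs.** In Case 1, a Maslov two disc comes with the isomorphism (4). In Case 2, $\Psi'$ sends the generator $\xi_v(x)$ to $iz\,u'(z)$. Restricting $\Psi'$ to a real complement of $\xi_v(x)$ in $T_xL$, and adjoining $du$, therefore gives an isomorphism of the form (4) again.

In both cases, the induced boundary framing is homotopic to our framing of $L$, up to a constant matrix. So the linearized problem, with its automorphisms and spin structure, is that of the disc $z\mapsto(1,\dots,1,z)$ in $(\mathbb C^n,(S^1)^n)$. That disc is transverse to the point constraint and counts $+1$ [CO]. This proves (ii).

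**Spheres.** Let $u=(t,f)$ be a nonconstant sphere meeting $X^\circ$. If $f$ is nonconstant, then (4) becomes a generically invertible map $\mathcal O^{n-1}\oplus T\mathbb P^1\to u^*TX$, so $c_1\ge2$. If $f$ is constant, then $\tau$ has a zero or pole at two or more points. So $\det\Psi'$ has at least two zeros, and again $c_1\ge2$. This completes (i).

If $X$ is Fano, then (i) shows that every stable Maslov two disc with one boundary marked point is a smooth disc. This gives (iii). ∎

## 3. Counting the covers

**Proposition 4.** *Let $L$ be a Chekanov torus in any projective toric manifold. Then $N_L$ satisfies (1) and (2) with $Z_j$ in place of $\widetilde Z_j$, and is algebraic over $\mathbb Q(Z,y)$.*

*Proof.* Here $D_j$ is horizontal exactly when $m_j=0$. Otherwise $h_j=|m_j|$, and $p_j$ is $0$ or $\infty$ according as $m_j>0$ or $m_j<0$. In this proof, write
$$V=\sum Z_js^{m_j}=V_++V_0+V_-,$$
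split according to the sign of $m_j$.

**From covers to trees.** A labelled cover restricts to a covering $\partial\mathbb D\to\gamma$ of some degree $k\ne0$.

If $k>0$, a collar of $\partial\mathbb D$ maps into $\overline\Omega$. The component of $f^{-1}(\overline\Omega)$ containing it is an unbranched cover of $\overline\Omega$. It is therefore a disc with boundary $\partial\mathbb D$, hence all of $\mathbb D$. So $f$ is the Riemann map of $\Omega$, and contributes $y$.

If $k=-\ell<0$, attach to $\partial\mathbb D$ a disc that covers $\overline\Omega$ cyclically with degree $\ell$, with its centre over a point $c\in\Omega$. We obtain a cover $S^2\to\mathbb P^1$ branched only over $0,\infty,c$. It has a distinguished preimage of $c$, of local degree $\ell$, and all other preimages of $c$ are unramified. The construction is reversed by deleting the distinguished component over $\Omega$ and uniformizing.

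Fix an arc from $0$ to $\infty$ that avoids $\overline\Omega$. By Riemann's existence theorem, the cover is equivalent to the preimage of this arc. That preimage is a connected plane graph, with black vertices over $0$ and white vertices over $\infty$. The distinguished face is a $2\ell$-gon, and all other faces are bigons.

Collapse those other faces, recording on each edge the number of edges merged into it. The result has one face, so it is a bicoloured plane tree with $\ell$ edges, weighted by positive integers. Replacing each edge of weight $e$ by $e$ parallel edges reverses this step.

The labels assign to each vertex an index $j$. We have $m_j>0$ at black vertices and $m_j<0$ at white vertices, and $|m_j|$ is the sum of the incident weights.

The marked point is one of the $\ell$ boundary preimages of $w(x)$. Lifting a fixed path from $w(x)$ to one side of the arc matches these preimages with the $\ell$ edges. Hence
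$$N_L=y+V_0+\sum_{\substack{\text{labelled weighted trees}\\ \text{with a root edge}}}y^{-\#\text{edges}}\prod_{\text{vertices}}Z_j .\tag{5}$$

**A Wiener–Hopf factorization.** Cut the root edge in half. Let $B_e$ be the generating series of the pieces hanging from a half-edge of weight $e$ attached to a black vertex, with $y^{-1}$ marking full edges. Define $C_e$ likewise for white vertices. Put
$$B=\sum_{e=1}^aB_es^e,\qquad C=\sum_{e=1}^bC_es^{-e}.$$
Then (5) reads
$$N_L=y+V_0+y^{-1}[s^0]\,BC.$$

The other edges at the first vertex of a piece form an ordered sequence. Therefore
$$B=\Big[\frac{V_+}{1-C/y}\Big]_{>0},\qquad C=\Big[\frac{V_-}{1-B/y}\Big]_{<0},\tag{6}$$
where the brackets select the positive or negative powers of $s$.

Multiplication by $1-C/y$ preserves series with only nonpositive powers of $s$. The same holds for $1-B/y$ and nonnegative powers. So (6) gives
$$[B(1-C/y)]_{>0}=V_+,\qquad[C(1-B/y)]_{<0}=V_-.\tag{7}$$
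Comparing positive, negative and constant parts in $s$, we obtain
$$N_L-V(s)=y\,(1-B/y)(1-C/y).\tag{8}$$

Divide by $y$, take logarithms as series in $y^{-1}$, and take the constant term in $s$. The right side contributes $0$. The left side contributes
$$\log(N_L/y)-\sum_{r\ge1}\frac{P_r}{rN_L^r}.$$
This is (1).

Equation (1) expresses $y$ as an invertible series $W+O(1)$, so its solution is unique. For $\ell\ge1$, invariance of the formal residue gives
$$[y^{-\ell}]W=\tfrac1\ell\operatorname{Res}W\,d(y^\ell)=-\tfrac1\ell\operatorname{Res}y^\ell\,dW,$$
which is (2).

Finally, (7) is a system of $a+b$ polynomial equations in the $B_e$ and $C_e$. Its Jacobian is the identity at $y^{-1}=0$. So these series, and with them $N_L$, are algebraic. ∎

Together with Theorem 3, this proves Theorem 1 for Fano $X$.

## 4. Sphere bubbles

Let $X$ be toric with $-K_X$ nef, and let $\nu_j$ be the ray generators of its fan.

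We first recall the definition of $n_\beta$. Fix an area bound. By Theorem 3(i) and Gromov compactness, for $J$ close to $J_0$ the nonconstant $J$-curves below this bound have three properties:

* discs have $\mu\ge2$;
* spheres have $c_1\ge0$;
* spheres meeting $L$ have $c_1\ge2$.

Maslov two discs are then simple [La]. For generic such $J$, those with $u(1)=x$ are regular. They also avoid the spheres with $c_1=0$, which sweep out real codimension at least four. So they are finite in number.

Their signed count in class $\beta$ is $n_\beta$. By the usual cobordism, it is independent of $J$ near $J_0$ and equals the virtual count for $J_0$ of [FOOO].

**Proposition 5.** *For every invariant torus in $X$, we have $W_L(Z,y)=N_L(\widetilde Z,y)$.*

*Proof.* Let $J\to J_0$. By Theorem 3, a Gromov limit of the discs counted by $n_\beta$ consists of one Maslov two disc $u_0$ through $x$, together with trees of spheres with $c_1=0$.

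These spheres lie in $\bigcup D_j$. So the trees are attached at the points $\zeta_1,\dots,\zeta_r$ where $u_0$ meets $\bigcup D_j$. At $\zeta_i$, the disc meets a single divisor $D_{j_i}$, transversally. Let $\alpha_i$ be the class of the tree at $\zeta_i$, possibly zero.

There are finitely many such *types* $(u_0;\alpha_1,\dots,\alpha_r)$. For $J$ close to $J_0$, each disc has a well-defined type. We prove:

> **Claim.** There are integers $c_{j,\alpha}$, depending only on the complex manifold $X$, such that the signed number of discs of type $(u_0;\alpha_1,\dots,\alpha_r)$ is $\prod_i c_{j_i,\alpha_i}$.

The plan is to replace the part of the disc away from the $\zeta_i$ by a boundary condition on small discs around them. We then deform that condition until the small discs decouple.

**Step 1: a local problem.** Let $U_j=\mathbb C\times(\mathbb C^*)^{n-1}\subset\mathbb C^n$ be the toric chart of the ray $\nu_j$. Let $\Delta$ be the closed unit disc, and let $A=\{\frac12\le|z|\le1\}$. A *slice* for $D_j$ is a holomorphic map
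$$(ze^{\psi_1},e^{\psi_2},\dots,e^{\psi_n}):\Delta\to U_j.$$
The space of slices is path connected.

Let $H=W^{3/4,4}(S^1,\mathbb C^n)$ be the space of boundary values of $W^{1,4}$ maps. Split it as $H^+\oplus H^-$, into nonnegative and negative Fourier modes. Superscripts $\pm$ denote the components of boundary values.

The data of the local problem are:

* slices $g=(g_1,\dots,g_r)$ for $D_{j_1},\dots,D_{j_r}$;
* a smooth map $\Phi$ from a ball about $0$ in $(H^-)^r$ to $(H^+)^r$, with $\Phi(0)=g$;
* a small $\epsilon>0$, and a neighbourhood $\mathcal U$ of $\bigcup D_j$ whose closure misses the closed $\epsilon$-neighbourhoods of the $g_i(A)$;
* domain-dependent structures $J_{i,z}$, close to $J_0$ and equal to $J_0$ outside $\mathcal U$.

Let $\mathcal M$ be the set of tuples $u=(u_i)$ of $J_i$-holomorphic $W^{1,4}$ maps $\Delta\to X$ such that
$$\sup_A|u_i-g_i|<\epsilon,\qquad[u_i]-[g_i]=\alpha_i,\qquad u^+=\Phi(u^-).\tag{9}$$

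Since $c_1(\alpha_i)=0$, the coordinate trivialization of $u_i^*TX$ over $A$ extends over $\Delta$, uniquely up to homotopy. In this trivialization the linearization is
$$\mathcal L_{Q,M}\,\xi=(\bar\partial\xi+Q\xi,\ \xi^+-M\xi^-),$$
where $Q$ has order zero and $M=d\Phi$.

Every $\mathcal L_{0,M}$ is invertible. Indeed, $\bar\partial\xi$ determines $\xi^-$, and $\xi\mapsto(\bar\partial\xi,\xi^+)$ is an isomorphism. Since $Q$ is a compact perturbation, $\mathcal L_{Q,M}$ is Fredholm of index zero.

The pairs $(Q,M)$ form a vector space. We orient the determinant line over it by declaring the operators $\mathcal L_{0,M}$ positive. This gives each regular solution a sign.

**Step 2: solutions stay close to $g$.** On $A$, the map $u_i$ is holomorphic. By Cauchy's estimate, the Fourier coefficient of $u_i^-$ of index $-e$ has norm at most $\epsilon2^{-e}$. So $u^-$ ranges in a compact set of size $O(\epsilon)$. By (9), $u^+$ also ranges in a compact set.

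Thus solutions are precompact near $\partial\Delta$ and have bounded area. Gromov compactness applies, with bubbles only in $|z|\le\frac12$.

Consider solutions for structures tending to $J_0$, and let $u^\infty$ be the main part of a limit. It satisfies the boundary condition in (9). Since bubbles have $c_1\ge0$, and the boundary loop of $u_i^\infty$ is homotopic in $X^\circ$ to that of $g_i$, we have
$$\sum_l u_i^\infty\cdot D_l\le1,\qquad\sum_l(u_i^\infty\cdot D_l)\,\nu_l=\nu_{j_i}.$$
By positivity of intersections, $u_i^\infty$ meets $D_{j_i}$ once and meets no other divisor. It is therefore a holomorphic map into $U_{j_i}$.

Hence $(u^\infty)^-=0$, and so $u^\infty=\Phi(0)=g$. All bubbles have $c_1=0$, so they lie in $\bigcup D_j$ and are attached at $z=0$. In particular, the convergence is uniform on $A$.

Consequently, for structures close enough to $J_0$, every solution satisfies (9) with $\epsilon/2$ in place of $\epsilon$. The same argument applies uniformly along compact paths of data $(g,\Phi)$.

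**Step 3: the local count is a product.** Each $u_i$ meets $\mathcal U$, because its boundary is not contractible in $X^\circ$. Each nonconstant sphere meets $\mathcal U$, because $\pi_2(X^\circ)=0$.

So the transversality argument of [MS, §§3.2, 3.4, 6.7] applies with perturbations supported in $\mathcal U$. The interior component of an element of the universal cokernel vanishes by unique continuation. Its boundary component then vanishes because $\xi\mapsto\xi^+-M\xi^-$ is onto.

By Step 2, compactness can fail only through bubbling. A limit with bubbles contains a solution with classes $\alpha_i'$, a point $z\in\Delta$, and a simple $J_{i,z}$-sphere through $u_i(z)$. If that sphere has Chern number $c$, then $c+\sum c_1(\alpha_i')\le0$. Such configurations have dimension
$$2\sum c_1(\alpha'_i)+2+(2n+2c-4)-2n\le-2.$$
They do not occur in generic one-parameter families.

Therefore the signed count $\#\mathcal M$ is independent of the generic structures, and is constant along paths of data $(g,\Phi)$. Shrinking $\epsilon$ or $\mathcal U$ does not change it, since we can use structures admissible for both choices.

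Now deform $\Phi$ through the maps $\theta\mapsto\Phi(\lambda\theta)$, $0\le\lambda\le1$. At $\lambda=0$, the conditions are $u_i^+=g_i$. So $\mathcal M$, with its orientation, is a product of $r$ separate problems.

Next deform each $g_i$ to $(z,1,\dots,1)$. We obtain
$$\#\mathcal M=\prod_ic_{j_i,\alpha_i},$$
where $c_{j,\alpha}$ is the count for this one slice with constant $\Phi$. It depends on neither $L$ nor $\omega$.

**Step 4: discs of a given type solve a local problem.** Choose disjoint small discs $\Delta_i$ centred at the $\zeta_i$. Put $g_i=u_0|_{\Delta_i}$ and $\Sigma=\mathbb D\setminus\bigcup\operatorname{int}\Delta_i$.

Impose $u(1)=x$. Remove $\operatorname{Aut}(\mathbb D,1)$ by requiring two further boundary points to map to fixed local hypersurfaces of $L$ transverse to $u_0|_{\partial\mathbb D}$. With these constraints, the linearized operator $\mathcal D_{u_0}$ is invertible, by Theorem 3.

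On constrained $W^{1,4}$ maps $(\Sigma,\partial\mathbb D)\to(X,L)$ near $u_0$, consider
$$u\longmapsto\big(\bar\partial u,\ (u|_{\partial\Delta_i})^-\big).$$
Its derivative at $u_0$ is invertible, for the following reasons.

* A kernel element extends holomorphically over the $\Delta_i$. It then lies in $\ker\mathcal D_{u_0}=0$.
* For surjectivity, first subtract a section with the prescribed negative modes. Then extend the remaining $(0,1)$-form by zero over the $\Delta_i$ and apply $\mathcal D_{u_0}^{-1}$.

So for each small $\theta\in(H^-)^r$, there is a unique nearby holomorphic map $u_\theta$ on $\Sigma$ with negative modes $\theta$. Let $\Phi(\theta)$ be its nonnegative modes. Then $\Phi$ is smooth and $\Phi(0)=g$.

Choose $\mathcal U$ to miss a neighbourhood of $u_0(\Sigma)$ as well, for each of the finitely many $u_0$. Choose a domain-independent $J$ near $J_0$, generic among the structures equal to $J_0$ outside $\mathcal U$. This $J$ computes $n_\beta$, because discs that miss $\mathcal U$ are already regular by Theorem 3.

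A solution of (9) with $u^-=\theta$ has the same boundary values as $u_\theta$. So the two join to form a $J$-holomorphic disc. By Step 2 and the uniqueness of $u_\theta$, this is a bijection from $\mathcal M$ to the discs of type $(u_0;\alpha_1,\dots,\alpha_r)$.

The same elimination of $\Sigma$ identifies the kernel and cokernel of the constrained operator $\mathcal D_u$ with those of $\mathcal L_{Q,M}$. Also, a local limit with bubbles would give a stable disc through $x$ with bubbles, and there is none. So this $J$ may be used to compute $\#\mathcal M$.

It remains to compare signs. In $\mathcal D_u$, replace $Q$ on the $\Delta_i$ by $\lambda Q$. Eliminating $\Sigma$ identifies the determinant lines along this path with those along $\mathcal L_{\lambda Q,M}$.

At $\lambda=0$, shrink $\theta$ to $0$. This joins the operator to $\mathcal D_{u_0}$ through invertible operators, since each of them reduces to some $\mathcal L_{0,M}$. The spin orientation is continuous in these families, and $u_0$ has sign $+1$. So the sign of $u$ is its sign from Step 1. The Claim follows.

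**Step 5: identifying the factors.** A moment fibre is an invariant torus. Its Maslov two discs through $x$ are the basic discs, one for each $j$. The Claim therefore gives $n_{\beta_j+\alpha}=c_{j,\alpha}$, that is,
$$\sum_\alpha c_{j,\alpha}q^\alpha=1+\delta_j.$$
For general $L$, summing over types multiplies the monomial of each $u_0$ by $\prod_i(1+\delta_{j_i})$. This is the substitution $Z_j\mapsto\widetilde Z_j$. ∎

Propositions 4 and 5 prove **Theorem 1**. The substitution is legitimate because each coefficient of $y^{-\ell}$ in $N_L$ is a polynomial in the $Z_j$.

## 5. Consequences

### Proof of Corollary 2

(i) Substitute $\widetilde Z$ for $Z$ in §3. If $a=1$, then (6) gives $B=Fs$. Setting $s=y/F$ in (8) gives $W_L=V(y/F)$, which is the stated formula.

For $w=z_1\cdots z_n$, we have $m_j=1$ on the rays of $\mathbb C^n$. Nefness of $-K_X$ gives $m_j\le1$ on the other rays, so $a=1$. If $X$ is Fano, these inequalities are strict and $F=Z_1+\dots+Z_n$.

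(ii) We use Zannier's theorem [Z], in the form proved in [PZ, §3]. Consider two partitions of an integer $e$, with $\kappa$ parts in total, whose parts have greatest common divisor $g$. They are the black and white weighted degrees of some weighted bicoloured plane tree if and only if $\kappa\le e/g+1$.

Apply this to (5), with $\kappa=\ell+1$ and $e=\sum_{m_j>0}d_jm_j$. There is no cancellation, since every tree counts $+1$.

(iii) If $\min(a,b)=1$, use (i). Now suppose $a,b\ge2$. The $m_j$ have greatest common divisor $1$, because $w$ is primitive and $X$ is smooth.

Choose $d$ with $\sum d_jm_j=0$ that is positive where $m_j\ne0$ and zero elsewhere. Repeatedly add $b$ to an entry with $m_j=a$, and $a$ to an entry with $m_j=-b$. Each step raises $\ell$ by $a+b$ and $e$ by $ab$. Unless $a=b=2$, we have $ab>a+b$, so (ii) gives infinitely many nonzero terms.

If $a=b=2$, then some $m_j=\pm1$. Paths of any even length, with all weights $1$, then contribute to (5). ∎

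### Example: the projective plane

Take $X=\mathbb P^2$ and $w=z_1z_2^2$, so that $m=(1,2,-3)$. Then (6) gives
$$W_L=y+\frac{2Z_2Z_3B_1}{y^2}+\frac{Z_3B_1^3}{y^3},\qquad B_1=Z_1+\frac{Z_2^2Z_3}{y^2}+\frac{Z_2Z_3B_1^2}{y^3}.$$
With $q=Z_1Z_2Z_3$, this is
$$W_L=y+\frac{2q}{y^2}+\frac{Z_1^3Z_3}{y^3}+\frac{2Z_2^3Z_3^2}{y^4}+\frac{5q^2}{y^5}+\frac{3qZ_1^3Z_3}{y^6}+\cdots.$$

Now choose instead a character $w$ that annihilates no nonzero sum of at most $R$ ray generators. For $r\le R$, the coefficient $P_r$ is then the full constant term of the $r$-th power of the toric potential. So, through order $y^{1-R}$,
$$W_L=y+2qy^{-2}+5q^2y^{-5}+32q^3y^{-8}+\cdots.$$
This is the proper Landau–Ginzburg potential of $\mathbb P^2$ (see [GRZ]). Its coefficients appear here as numbers of regular holomorphic discs.

### Closed formulas in the non-toric case

Let $X$ be as in Theorem 3. Suppose that $0,\infty\in S$, and that $h_j=1$ unless $p_j\in\{0,\infty\}$. Orient $\gamma$ so that $\infty\notin\Omega$. Put
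$$V_0=\sum_{j\text{ horizontal}}Z_j,\qquad V_+(s)=\sum_{p_j=0}Z_js^{h_j},\qquad V_-(s)=\sum_{p_j=\infty}Z_js^{-h_j}.$$
Let $F_{\rm in}$ be the product of the sums $\sum_{p_j=p}Z_j$ over the points $p\in S\setminus\{0,\infty\}$ inside $\Omega$. Let $F_{\rm out}$ be the same product over those outside $\Omega$.

**Corollary 6.** *Suppose $X$ is Fano. If $0\in\Omega$, then*
$$W_L=V_0+V_+(yF_{\rm in})+V_-(y/F_{\rm out}).$$
*If $0\notin\Omega$, then $W_L$ is given by (1) and (2), with $y$ replaced by $yF_{\rm in}$ and*
$$V(s)=V_0+V_+(F_{\rm in}F_{\rm out}\,s)+V_-(s).$$

*Proof.* Labelled covers are branched only over $0$ and $\infty$. Summing over the label at a preimage of any other $p\in S$ gives the factor $\sum_{p_j=p}Z_j$.

Suppose $0\in\Omega$. Then each side of $\gamma$ contains one possible branch value. So the component, adjacent to $\partial\mathbb D$, of the preimage of a side is a disc, and is all of $\mathbb D$. Thus $f$ is the cyclic cover of one side, of degree $h_j$, and it is unique as a pointed cover. This gives the first formula.

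Suppose $0\notin\Omega$. Then the covers are those of §3, and the Riemann map contributes $yF_{\rm in}$. A tree with $\ell$ edges and total weight $e$ gives a cover of degree $e$ outside $\Omega$ and degree $e-\ell$ inside. Its monomial therefore gains the factor $(F_{\rm in}F_{\rm out})^eF_{\rm in}^{-\ell}$. This is the stated substitution. ∎

As a check, take the quadric $x_0^2+x_1x_2+x_3x_4=0$, with $D_j=\{x_j=0\}$ and $w=x_1x_2/x_0^2$. Then $S=\{0,-1,\infty\}$. A loop enclosing both $0$ and $-1$ gives
$$y(Z_1+Z_2)(Z_3+Z_4)+Z_0y^{-2},$$
which is the potential of the Oakley–Usher torus found in [BP]. A loop enclosing neither gives
$$y+Z_0(Z_1+Z_2)^2(Z_3+Z_4)^2y^{-2},$$
whose Newton polytope is dual to the polytope found there for the Chekanov version of that torus.
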